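# The Exact Throughput–Buffer–Delay Tradeoff of Mobile Relaying

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobile relay outperforms a static one by carrying data, so its gain is paid for in storage and delay. In this paper, we determine this price exactly for the three-node system of Zeng, Zhang and Lim, who left both questions open. For every buffer size, we obtain the maximum long-run throughput over all speed-limited trajectories and transmission policies, allowing adaptive power, adaptive bandwidth and fast fading. With constant power, the optimum is attained by a static relay or by a *shuttle*, which flies at full speed between two points and hovers only at these points. With average power constraints, time sharing among three such strategies suffices. For constant power and fixed bandwidth, we then characterize all feasible triples of stream rate, buffer size and end-to-end deadline. One shuttle minimizes the buffer and the deadline simultaneously, and an explicit identity links the two minima. On Gaussian links with fixed bandwidth, no coding scheme exceeds these limits. Finally, in an arbitrary radio environment, a buffer-limited relay loses nothing by retracing its path back and forth.

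## I. Introduction

A relay on an unmanned aerial vehicle (UAV) can receive when it is near the source and transmit when it is near the destination. Zeng, Zhang and Lim [1] formulated the joint design of its trajectory and transmit powers under a decode-store-and-forward (DSF) strategy. For an unlimited buffer and free endpoints, they proved that one pass from the source towards the destination is optimal. However, the storage and delay of a single pass grow with the mission duration, so it cannot support a continuing service. The conclusion of [1] lists four problems: fading, adaptive bandwidth, limited buffer size, and the throughput–delay tradeoff.

The last two problems require a different approach. The global optimality proof in [1] sorts the relay positions into increasing order. Related results for broadcast, power transfer and multiple access [2]–[4] use objectives that depend only on the time spent at each position. With a finite buffer or a deadline, the order of the visits matters, and sorting destroys feasibility. A converse must cover trajectories with any number of reversals, of any sizes.

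Earlier work on these constraints evaluates particular cyclic schemes [5], [6], or optimizes numerically [7], [8]; see [9] for an overview of such tradeoffs. The closest formulation is that of Lee *et al.* [7], who find locally optimal trajectories under buffer and average-delay constraints. A full-speed back-and-forth trajectory was already proposed in [6], without an optimality proof. To our knowledge, no matching converse was known. Our contributions are as follows.

- We determine the maximum long-run throughput for every buffer size, together with optimal trajectories and power allocations (Theorem 1). For given power prices, the search over all trajectories reduces to a minimization over four real numbers.
- For constant power and fixed bandwidth, we determine the whole rate–buffer–deadline region (Theorem 2). The least deadline at rate $R$ satisfies $R\,\tau_{\min}(R)=B_{\min}(R)+\Delta(R)$, where $B_{\min}$ is the least buffer size and $\Delta$ is an explicit integral.
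- For Gaussian links with fixed bandwidth, we show that both converses hold for arbitrary codes and finite-memory relay operations (Theorem 3).
- For arbitrary radio maps and flight regions, we reduce the long-run buffer problem to a one-way mission with half the buffer (Theorem 4).

Several ingredients have precedents. Periodic optima for planar control problems, and alternation among finitely many cycles under averaged constraints, were established in [10], [11]. These results do not identify the cycle or its value, and we do not use them. Water levels that change only when a store is full or empty are familiar from energy harvesting [12]. The first step of our converse is a form of the truncated-variation construction [13], and our backlog estimates are in the spirit of network calculus [14]. The main new step constructs, along any trajectory, a price for stored data under which every use of the buffer is offset by a loss incurred in flight.

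Section II gives the model. Sections III and IV solve the buffer and deadline problems, and Section V treats general codes and environments. Section VI gives a numerical example, and Section VII concludes.

## II. System Model and Problem Formulation

A source S and a destination D lie at $(0,0,0)$ and $(D,0,0)$, with no direct link. The relay flies at altitude $H$ with speed at most $V$. Projecting its horizontal position onto the segment from S to D increases neither its speed nor its link distances (cf. [1, Lemma 3]). A trajectory is therefore a $V$-Lipschitz function $x(t)\in[0,D]$, whose initial point is free.

The channel-to-noise ratios $\gamma_{\rm sr}(x)$ and $\gamma_{\rm rd}(x)$ are positive and continuous. The first is non-increasing and the second is non-decreasing. In [1], they are $\gamma_0/(H^2+x^2)$ and $\gamma_0/(H^2+(D-x)^2)$.

A link with signal-to-noise ratio $z$ supports the rate $\psi(z)$. Here $\psi$ is continuous, concave and strictly increasing, with $\psi(0)=0$ and $\psi(z)/z\to0$ as $z\to\infty$. Examples are $\log_2(1+z)$, and the ergodic rate $\mathbb E\log_2(1+\zeta z)$ for fast fading $\zeta$ known at the receiver.

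An *action* at $x$ consists of a bandwidth fraction $\eta$, powers $\mathbf p=(p_s,p_r)\ge0$, a receiving rate $u$ and a forwarding rate $w$, with

$$
0\le u\le 2\eta\,\psi\Big(\frac{p_s\gamma_{\rm sr}(x)}{2\eta}\Big),\qquad
0\le w\le 2(1-\eta)\,\psi\Big(\frac{p_r\gamma_{\rm rd}(x)}{2(1-\eta)}\Big). \tag{1}
$$

A link with zero bandwidth has zero rate. We allow any combination of the following options.

- *Fixed bandwidth* means $\eta=1/2$, as in [1]. *Adaptive bandwidth* means $\eta\in[0,1]$.
- *Adaptive power* means that the long-run average of $\mathbf p$ is at most $\bar{\mathbf P}=(\bar P_s,\bar P_r)>0$. *Constant power* means a fixed power per unit bandwidth, with no average constraint. Then (1) reads $u\le2\eta f(x)$ and $w\le2(1-\eta)g(x)$, where $f=\psi(\bar P_s\gamma_{\rm sr})$ and $g=\psi(\bar P_r\gamma_{\rm rd})$.

A *schedule* is a trajectory with a locally integrable choice of actions. Let $U(t)=\int_0^tu$ and $W(t)=\int_0^tw$. Information causality and a buffer of size $B$ require

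$$
0\le Q(t)\triangleq U(t)-W(t)\le B. \tag{2}
$$

The first problem is

$$
\text{(P1):}\qquad C(B)\triangleq\sup_{\text{schedules satisfying (2)}}\ \liminf_{T\to\infty}\frac{W(T)}{T}.
$$

Next, suppose that data arrives at S at the constant rate $R$, and that every bit must reach D within $\tau$ seconds. This deadline includes the wait at S. It requires

$$
U(t)\le Rt,\qquad W(t)\ge R(t-\tau),\qquad t\ge0. \tag{3}
$$

Problem (P2) is to find all *feasible* triples $(R,B,\tau)$, i.e., those for which some schedule satisfies (2) and (3).

## III. Optimal Solution with Finite Buffer

### A. Pricing Power and Stored Data

Fix power prices $\boldsymbol\mu=(\mu_s,\mu_r)>0$, or put $\boldsymbol\mu=0$ for constant power. The *reward* of an action is $w-\boldsymbol\mu\cdot\mathbf p$. If a stored bit is given the price $\theta\in[0,1]$, the best action at $x$ is worth

$$
\Phi(x,\theta)\triangleq\max_{\text{actions at }x}\big\{w-\boldsymbol\mu\cdot\mathbf p+\theta(u-w)\big\}. \tag{4}
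$$

Let $F(x,\theta)=\max_{p\ge0}\{\theta\psi(p\gamma_{\rm sr}(x))-\mu_sp\}$ for adaptive power, and $F(x,\theta)=\theta f(x)$ for constant power. Define $G$ likewise for the second link. Then

$$
\Phi(x,\theta)=\begin{cases}F(x,\theta)+G(x,1-\theta),&\text{fixed bandwidth},\\ 2\max\{F(x,\theta),G(x,1-\theta)\},&\text{adaptive bandwidth}.\end{cases}
$$

Since $\psi$ is sublinear, all maximizers in (4) lie in one compact set. They can be chosen measurably, and $\Phi$ is jointly continuous and convex in $\theta$. Put $\varphi(x)=\min_\theta\Phi(x,\theta)$.

**Lemma 1.**

1. *There is a minimizer $\theta^*(x)$ of $\Phi(x,\cdot)$ that is non-decreasing in $x$.*
2. *The largest reward of a balanced action at $x$, i.e., one with $u=w$, is $\varphi(x)$.*
3. *If $\theta>\theta^*(x)$, every maximizer in (4) has $u\ge w$. If $\theta<\theta^*(x)$, it has $u\le w$. These inequalities are strict if $\Phi(x,\theta)>\varphi(x)$.*

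*Proof:* See Appendix A. ∎

Thus, the best static relay earns $\lambda_{\rm st}\triangleq\max_x\varphi(x)$ per second. For $\lambda>\lambda_{\rm st}$, call $(a,b,\theta_-,\theta_+)$ a *$\lambda$-design* if

$$
\theta^*(a)<\theta_-<\theta_+<\theta^*(b),\qquad \Phi(a,\theta_-)\ge\lambda,\qquad \Phi(b,\theta_+)\ge\lambda .
$$

This implies $a<b$. Let $c(x)$ be the projection of $\theta^*(x)$ onto $[\theta_-,\theta_+]$. It minimizes $\Phi(x,\cdot)$ on that interval. With $[z]^+=\max\{z,0\}$, define

$$
\boxed{\,B_{\min}(\lambda)\triangleq\inf_{\lambda\text{-designs}}\ \frac{2}{V(\theta_+-\theta_-)}\int_a^b\big[\lambda-\Phi(x,c(x))\big]^+dx\,} \tag{5}
$$

We call the minimized expression the *cost* of the design. Set $B_{\min}(\lambda)=\infty$ if no design exists, and $B_{\min}(\lambda)=0$ for $\lambda\le\lambda_{\rm st}$.

**Lemma 2.** *On $(\lambda_{\rm st},\infty)$, the function $B_{\min}$ is positive and lower semicontinuous. The infimum in (5) is attained whenever it is finite.*

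*Proof:* See Appendix B. ∎

### B. The Shuttle Strategy

Given a $\lambda$-design and $B>0$, let $x_-=\sup\{x:\theta^*(x)<\theta_-\}$ and $x_+=\inf\{x:\theta^*(x)>\theta_+\}$. The associated *shuttle* starts empty at $x_-$ and repeats four phases, always flying at speed $V$.

1. *Load.* Fly to $a$ and back to $x_-$, using maximizers of (4) at the price $\theta_-$. Hover at $a$ long enough for the phase to end with $Q=B$. If the flight alone would load more than $B$, turn earlier, without hovering, so that it loads exactly $B$.
2. *Carry.* Fly to $x_+$, using the best balanced actions.
3. *Unload.* Fly towards $b$ and back to $x_+$ at the price $\theta_+$. Hover at $b$ or turn early so that the phase ends with $Q=0$.
4. *Return.* Fly to $x_-$, using the best balanced actions.

By Lemma 1, $Q$ is monotone in phases 1 and 3 and changes strictly during hovering. Hence, the shuttle is well defined and satisfies (2).

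**Lemma 3.** *If a $\lambda$-design has cost at most $B$, its shuttle has average reward at least $\lambda$.*

*Proof:* At almost every time, the reward equals $\Phi(x,c(x))-c(x)\dot Q$. Over one period, $\int c\,dQ=B\theta_--B\theta_+$. The reward of a period, minus $\lambda$ times its length, is therefore

$$
\int\big(\Phi(x,c(x))-\lambda\big)dt+B(\theta_+-\theta_-).
$$

Hovering contributes a nonnegative amount to the integral. Each point of $[a,b]$ is flown over at most twice. The expression is thus at least $B(\theta_+-\theta_-)-\frac2V\int_a^b[\lambda-\Phi(x,c(x))]^+dx\ge0$. ∎

### C. Global Optimality

The key result is the following converse, which assumes nothing about the shape of the trajectory.

**Lemma 4.** *Let $\lambda>\lambda_{\rm st}$ and $0\le B\le B_{\min}(\lambda)$. On any interval of length $T$ during which $0\le Q\le B$, every schedule earns a total reward of at most $\lambda T+B$.*

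*Proof:* See Appendix C. ∎

**Theorem 1.** *Let $\Lambda(B;\boldsymbol\mu)=\sup\{\lambda:B_{\min}(\lambda)\le B\}$, with $B_{\min}$ evaluated at the prices $\boldsymbol\mu$.*

1. *Every schedule satisfying (2) earns at most $\Lambda(B;\boldsymbol\mu)T+B$ in time $T$. A static relay or a shuttle attains the average reward $\Lambda(B;\boldsymbol\mu)$.*
2. *With constant power, $C(B)=\Lambda(B;0)$. With adaptive power,*
$$
C(B)=\inf_{\boldsymbol\mu>0}\big\{\Lambda(B;\boldsymbol\mu)+\boldsymbol\mu\cdot\bar{\mathbf P}\big\}, \tag{6}
$$
*and this value is approached by time sharing among at most three strategies, each static or a shuttle.*

*Proof:* See Appendix D. ∎

Theorem 1 shows that speed and storage enter only through the product $VB$. It also bounds the throughput over any finite horizon $T$, with any prescribed endpoints, by $C(B)+B/T$.

For the model of [1], the shuttle uses the water-filling powers

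$$
p_s=\Big[\frac{c(x)}{\mu_s\ln2}-\frac1{\gamma_{\rm sr}(x)}\Big]^+,\qquad
p_r=\Big[\frac{1-c(x)}{\mu_r\ln2}-\frac1{\gamma_{\rm rd}(x)}\Big]^+ .
$$

With an unlimited buffer, the source's water level never rises [1]. Here it rises while the relay carries a full buffer, and falls while the relay returns empty.

## IV. Optimal Throughput–Delay Tradeoff

In this section, the power is constant and the bandwidth is fixed. Thus $u\le f(x)$, $w\le g(x)$, and $\Phi=\theta f+(1-\theta)g$. Rates up to $C_0\triangleq\lambda_{\rm st}=\max_x\min\{f(x),g(x)\}$ need neither storage nor delay. For $R>C_0$, define

$$
\Delta(R)\triangleq\frac1V\int_0^D\big[R-\max\{f(x),g(x)\}\big]^+dx .
$$

This is the shortfall accumulated in crossing the zone where neither link supports $R$.

**Theorem 2.** *For $R>C_0$, the triple $(R,B,\tau)$ is feasible if and only if*

$$
B\ge B_{\min}(R)\qquad\text{and}\qquad \tau\ge\tau_{\min}(R)\triangleq\frac{B_{\min}(R)+\Delta(R)}{R}. \tag{7}
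$$

*When $B_{\min}(R)$ is finite, one shuttle meets both bounds with equality.*

*Proof:* See Appendix E. ∎

In particular, there is no tradeoff between storage and delay at a given rate. Extra memory cannot shorten the deadline, and a longer deadline cannot save memory.

For symmetric links, the solution reduces to a search over one variable. Suppose that $g(x)=f(D-x)$ and that $f$ is strictly decreasing. For $0\le a<D/2$, put

$$
h(a)=\frac{B-\frac2V\int_a^{D/2}(f-g)\,dx}{f(a)-g(a)},\qquad
\rho(a)=\frac{\frac1V\int_a^{D/2}(f+g)\,dx+h(a)\frac{f(a)+g(a)}2}{(D-2a)/V+h(a)} .
$$

**Corollary 1.** *For symmetric links, $C(B)$ is the larger of $C_0$ and $\sup\{\rho(a):h(a)\ge0\}$.*

*Proof:* A shuttle has $x_-=x_+=D/2$. Since $0<\theta_\pm<1$, it uses $u=f$ and $w=g$, so its throughput is the time average of $(f+g)/2$. If it turns at $a$ and $b$, this average is $\rho(a)$ during loading and $\rho(D-b)$ during unloading. Conversely, whenever $h(a)\ge0$, turning at $a$ and $D-a$ and hovering for $h(a)$ at each end satisfies (2) and gives the throughput $\rho(a)$. The claim follows from Theorem 1. ∎

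## V. General Codes and General Environments

### A. Converse for Arbitrary Codes

We now drop the DSF assumption. Consider fixed bandwidth and two complex additive white Gaussian noise links, each used $n$ times per second. The trajectory is chosen in advance.

After channel use $i$, the relay retains only a state $Z_i$ with at most $2^{nB}$ values, where $Z_0$ is constant. Its $i$th transmitted symbol is any function of $Z_{i-1}$. The state $Z_i$ is any function of $Z_{i-1}$ and the $i$th received symbol. These functions may depend on $i$.

In the coded version of (P1), $\lfloor nRT\rfloor$ uniform bits must be decoded at time $T$, under the power constraints on $[0,T]$. In the coded version of (P2), uniform bits arrive at the rate $nR$, and each must be decoded by its deadline. Constant power bounds the expected power of each symbol. We call $R$ *code-achievable* if, for arbitrarily large $T$, the probability of any error up to time $T$ can be made to vanish as $n\to\infty$.

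**Theorem 3.** *Let $\psi(z)=\log_2(1+z)$. Every code-achievable rate for (P1) is at most $C(B)$. With constant power, every code-achievable rate $R>C_0$ for (P2) satisfies (7).*

*Proof:* See Appendix F. ∎

### B. Arbitrary Radio Maps

Let the relay now move in any region of $\mathbb R^3$. Let the two gains be any measurable functions of its position that are bounded above and away from zero. A *mission* is a schedule of finite positive duration, with free endpoints and buffer size $B/2$, that starts and ends empty. Let $M$ be the supremum of the average rewards of missions.

**Theorem 4.** *The supremum of the long-run average reward with buffer size $B$ equals $M$. It is approached by flying one mission alternately forwards and backwards.*

*Proof:* Take a mission of duration $T$ with buffer content $Q(t)$. After preloading $B/2$, fly it with content $B/2+Q(t)$. Then retrace it, using at time $t$ the position and action of time $T-t$. The content is now $B/2-Q(T-t)$, because this function has the required derivative $\dot Q(T-t)$. Both contents lie in $[0,B]$, and the cycle closes with the same average reward.

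Conversely, take any schedule on $[0,T]$. Add a hovering period of bounded duration and power at each end, so that $Q$ starts and ends at $B/2$. The set $\{t:Q(t)\ne B/2\}$ is a countable union of disjoint open intervals. An interval with $Q>B/2$ is a mission with content $Q-B/2$. An interval with $Q<B/2$ becomes a mission when it is reversed as above. At almost every remaining time, $u=w$, and hovering with that action is also a mission. The total reward is therefore at most $MT+O(1)$. ∎

## VI. Numerical Results

We evaluate Corollary 1 and Theorem 2 with the parameters of [1]: $D=2000$ m, $H=100$ m, $V=50$ m/s, $\gamma_0=80$ dB, and powers of 10 dBm, held constant. Thus $f(x)=\log_2\big(1+10^6/(10^4+x^2)\big)$. The entries below are rounded.

| Buffer (bits/Hz) | Turning point $a$ (m) | Hovering per end (s) | Throughput (bps/Hz) | Least deadline (s) |
|---|---|---|---|---|
| 0 | static | – | 0.99 | 0 |
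| 15.8 | 500 | 0 | 1.12 | 14.3 |
| 48.4 | 200 | 0 | 1.38 | 36.4 |
| 200 | 2 | 17 | 2.24 | 95.7 |
| 1000 | 1 | 144 | 3.10 | 334 |
| $\to\infty$ | 1 | $\to\infty$ | 3.49 | $\to\infty$ |

With a small buffer, the optimal relay never hovers and turns well before reaching either terminal. At 20 MHz per link, a 500 MB buffer and a 96 s deadline give about half of the largest possible gain over static relaying.

## VII. Conclusions and Future Work

We have solved the long-run finite-buffer problem for a mobile relay, including adaptive power, adaptive bandwidth and fast fading. For constant power and fixed bandwidth, we have also determined the complete rate–buffer–deadline region. Two questions are not settled here.

- *Deadlines with adaptive power or bandwidth:* Since (3) implies $Q\le R\tau$, Theorem 1 gives the necessary condition $R\le C(\min\{B,R\tau\})$. We do not determine the exact region in these cases.
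- *Several relays:* Our converse uses a single price for stored data. Relays that exchange data would need one price per buffer.

## Appendix A: Proof of Lemma 1

For part 1, first take fixed bandwidth. With adaptive power, $F(x,\theta)=\chi(\theta\gamma_{\rm sr}(x))/\gamma_{\rm sr}(x)$, where $\chi(z)=\max_{y\ge0}\{z\psi(y)-\mu_sy\}$ is convex. The right $\theta$-derivative of $F$ is $\chi'_+(\theta\gamma_{\rm sr}(x))$, which is non-increasing in $x$. The same holds for the right $\theta$-derivative of $G(x,1-\theta)$. With constant power, $\partial_\theta\Phi=f-g$ is also non-increasing in $x$. In both cases, the least minimizer of $\Phi(x,\cdot)$ is therefore non-decreasing in $x$.

Now take adaptive bandwidth. As $\theta$ runs over $[0,1]$, $F(x,\theta)$ is non-decreasing from zero and $G(x,1-\theta)$ is non-increasing to zero. The least $\theta$ with $F(x,\theta)\ge G(x,1-\theta)$ thus minimizes their maximum. It is non-decreasing in $x$, since $F$ is non-increasing and $G$ is non-decreasing in $x$.

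For part 2, the action set is convex, so the minimax theorem gives $\varphi(x)=\max\{\min(u,w)-\boldsymbol\mu\cdot\mathbf p\}$. The larger rate can be lowered to the smaller one.

For part 3, evaluate a maximizer for the price $\theta$ at the price $\theta^*(x)$. This gives $(\theta-\theta^*(x))(u-w)\ge\Phi(x,\theta)-\varphi(x)\ge0$. ∎

## Appendix B: Proof of Lemma 2

Let $\lambda_k\to\lambda>\lambda_{\rm st}$, and take $\lambda_k$-designs whose costs tend to $\beta<\infty$. It suffices to show that $\beta>0$ and that some $\lambda$-design has cost $\beta$. Pass to a subsequence along which the designs converge to $(a,b,\theta_-,\theta_+)$, and along which $\theta^*(a_k)$ and $\theta^*(b_k)$ converge.

The limit of $\theta^*(a_k)$ minimizes $\Phi(a,\cdot)$ and is at most $\theta_-$. Also, $\Phi(a,\theta_-)\ge\lambda>\varphi(a)$. The minimizers form an interval, so they all lie below $\theta_-$. Thus $\theta^*(a)<\theta_-$. Likewise, $\theta^*(b)>\theta_+$ and $\Phi(b,\theta_+)\ge\lambda$. In particular, $a<b$.

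The integrand in (5) equals $[\lambda-\min_{\theta_-\le\theta\le\theta_+}\Phi(x,\theta)]^+$, which is continuous in all its arguments. Hence, the integrals converge. Let $y=\sup\{x:\theta^*(x)<\theta_-\}\in[a,b]$. By continuity, $\Phi(y,\cdot)$ has minimizers weakly on both sides of $\theta_-$, so $\theta_-$ is a minimizer. The integrand at $y$ is then $\lambda-\varphi(y)>0$, and the limiting integral is positive. Since $\beta<\infty$, we obtain $\theta_+>\theta_-$. The limit is therefore a $\lambda$-design of cost $\beta>0$. ∎

## Appendix C: Proof of Lemma 4

Take the interval to be $[0,T]$, and write

$$
\{\theta\in[0,1]:\Phi(x(t),\theta)\le\lambda\}=[l(t),m(t)] .
$$

The function $\Phi$ is continuous, is convex in $\theta$, and has its minimum strictly below $\lambda$. Hence, $l$ and $m$ are continuous, and $m-l$ is bounded below by a positive constant. We construct a price $\theta(t)\in[l(t),m(t)]$ of finite total variation ${\rm TV}(\theta)$ such that

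$$
\int_0^T\big(\lambda-\Phi(x(t),\theta(t))\big)dt\ \ge\ \frac B2\,{\rm TV}(\theta). \tag{8}
$$

*Step 1: Dividing the trajectory into legs.* A *marking* is a finite non-decreasing sequence of times, labelled alternately low and high. A low mark at $t$ has the value $m(t)$, and a high mark has the value $l(t)$. The *gain* of two consecutive marks is the value of the high one minus that of the low one. The *score* is the sum of the gains.

Deleting an end mark subtracts the adjacent gain from the score. Deleting two consecutive interior marks subtracts twice their gain. The supremum of the score can therefore be taken over markings with positive gains. By uniform continuity and the lower bound on $m-l$, two marks with a positive gain are at least a fixed time apart. Such markings have a bounded number of marks, so compactness gives a marking of maximal score. Choose one with the fewest marks. All its gains are positive.

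If it has only one mark, then $l(t)\le m(t')$ for all $t,t'$. Some constant price lies in all the intervals, and (8) holds.

Otherwise, let the price before the first mark be constant and equal to the value of that mark. This value lies in $[l(t),m(t)]$ at all these times, since otherwise moving the first mark to $t$, or adding a mark at $t$, would raise the score. Treat the times after the last mark in the same way.

It remains to define the price on each *leg* between consecutive marks. By time reversal, we may assume that the leg $[t_0,t_1]$ runs from a low mark to a high mark. Put

$$
a=x(t_0),\quad b=x(t_1),\quad \theta_-=m(t_0),\quad \theta_+=l(t_1).
$$

For times in the leg, maximality gives

$$
m(t)\ge\theta_-,\qquad l(t)\le\theta_+, \tag{9}
$$

$$
l(t)\le m(t')\quad\text{for } t\le t'. \tag{10}
$$

Indeed, if (9) failed, moving a mark would raise the score. If (10) failed, inserting a high mark at $t$ and a low mark at $t'$ would raise it.

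Since $\theta_-<\theta_+\le1$, we have $\Phi(a,\theta_-)=\lambda$ and $\theta^*(a)<\theta_-$. Similarly, $\Phi(b,\theta_+)=\lambda$ and $\theta^*(b)>\theta_+$. Thus $(a,b,\theta_-,\theta_+)$ is a $\lambda$-design. Let $c$ be its projected price. From (9) and $\theta^*(x(t))\in[l(t),m(t)]$, we obtain

$$
l(t)\le c(x(t))\le m(t)\quad\text{on the leg}. \tag{11}
$$

*Step 2: Selecting one visit to each position.* The relay may reverse many times within the leg. For $y\in[a,b]$, let

$$
\sigma(y)=\sup\{t\in[t_0,t_1]:m(t)<c(y)\},
$$

with $\sigma(y)=t_0$ if the set is empty. At every time in this set, (11) and the monotonicity of $c$ give $x(t)<y$. Hence, $x(\sigma(y))\le y\le x(t_1)$ in either case. We can therefore define $s(y)$ as the first time $t\ge\sigma(y)$ at which $x(t)=y$. These times have three properties.

(i) *$m(t)\ge c(y)$ for $t\ge s(y)$.* This follows from the definition of $\sigma(y)$, the continuity of $m$, and $m(t_1)>\theta_+$.

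(ii) *$l(t)\le c(y)$ for $t\le s(y)$.* If $t<\sigma(y)$, some $t'>t$ has $m(t')<c(y)$, and (10) applies. If $\sigma(y)\le t\le s(y)$, then $x(t)\le y$, and (11) applies.

(iii) *$s$ is strictly increasing.* If $y<y'$, then $\sigma(y)\le\sigma(y')\le s(y')$. Between $\sigma(y)$ and $s(y')$, the relay moves from a point at most $y$ to $y'$. It thus reaches $y$ before $s(y')$.

Note that $s(a)=t_0$ by (9). Define the non-decreasing function

$$
\theta(t)=\max\Big\{\max_{t_0\le t'\le t}l(t'),\ \sup_{y:\,s(y)\le t}c(y)\Big\}.
$$

By (10) and (i), it lies in $[l(t),m(t)]$. By (ii) and (iii), $\theta(s(y))=c(y)$ for every $y\in[a,b]$. Finally, $\theta(t_0)=\theta_-$, and (9) gives $\theta(t_1)=\theta_+$.

Let $\kappa(y)=[\lambda-\Phi(y,c(y))]^+$. The Borel set $E=\{t\in[t_0,t_1]:\theta(t)=c(x(t))\}$ satisfies $x(E)\supseteq[a,b]$. For a Lipschitz function $x$, the area formula [15] states that

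$$
\int_E\kappa(x(t))\,|\dot x(t)|\,dt=\int\kappa(y)\,\#\{t\in E:x(t)=y\}\,dy .
$$

Since $|\dot x|\le V$ and $\Phi(x(t),\theta(t))\le\lambda$ throughout the leg,

$$
\int_{t_0}^{t_1}\big(\lambda-\Phi(x(t),\theta(t))\big)dt\ \ge\ \frac1V\int_a^b\kappa(y)\,dy\ \ge\ \frac B2(\theta_+-\theta_-).
$$

The last inequality uses (5) and $B\le B_{\min}(\lambda)$. The price is monotone on each leg and equals the value of the mark at each mark. Summing over the legs proves (8).

*Step 3: Bounding the reward.* By (4), the reward at time $t$ is at most $\Phi(x(t),\theta(t))-\theta(t)\dot Q(t)$. Integration by parts and $|Q-B/2|\le B/2$ give

$$
-\int_0^T\theta\,dQ=-\Big[\theta\Big(Q-\frac B2\Big)\Big]_0^T+\int_0^T\Big(Q-\frac B2\Big)d\theta\ \le\ B+\frac B2{\rm TV}(\theta).
$$

Together with (8), this bounds the total reward by $\lambda T+B$. ∎

## Appendix D: Proof of Theorem 1

Write $\Lambda=\Lambda(B;\boldsymbol\mu)$. It is finite, because no design exists for $\lambda>\max\Phi$. Every $\lambda>\Lambda$ satisfies the hypotheses of Lemma 4, and letting $\lambda\downarrow\Lambda$ gives the upper bound. If $\Lambda=\lambda_{\rm st}$, a static relay attains it. Otherwise, Lemma 2 provides a $\Lambda$-design of cost at most $B$, and Lemma 3 applies. This proves part 1 and the constant-power case. It also shows that $C(B)$ is at most the right side of (6).

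For the reverse inequality, let $\mathcal S$ be the set of throughput–power pairs $(R,\mathbf p)$ of all static strategies and all shuttles with buffer size $B$. It contains $(0,\mathbf 0)$. For $\mathbf P>0$, let $\hat C(\mathbf P)$ be the supremum of the throughput over convex combinations of $\mathcal S$ with power at most $\mathbf P$. This function is finite, concave and non-decreasing, so it has a supergradient $\boldsymbol\nu\ge0$ at $\bar{\mathbf P}$.

Each $(R,\mathbf p)\in\mathcal S$ satisfies $R\le\hat C(\mathbf p+(\varepsilon,\varepsilon))$ for all $\varepsilon>0$. Hence,

$$
R-\boldsymbol\nu\cdot\mathbf p\le\hat C(\bar{\mathbf P})-\boldsymbol\nu\cdot\bar{\mathbf P}.
$$

By part 1, $\Lambda(B;\boldsymbol\nu+(\varepsilon,\varepsilon))$ is attained in $\mathcal S$, so it is also at most the right side. Letting $\varepsilon\downarrow0$ shows that the infimum in (6) is at most $\hat C(\bar{\mathbf P})$.

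Optimizing the weights of finitely many strategies is a linear program with two power constraints and one normalization. Three nonzero weights therefore suffice. To realize such a combination, use rounds of durations $1,2,3,\dots$, and divide each round according to the weights. Run only complete shuttle periods, and move between strategies silently with an empty buffer. The time lost per round is bounded. Thus $\hat C(\bar{\mathbf P})\le C(B)$. ∎

## Appendix E: Proof of Theorem 2

Let $\mathcal F=\{x:f(x)\ge R\}$ and $\mathcal G=\{x:g(x)\ge R\}$. They are disjoint because $R>C_0$. When they are nonempty, write $\mathcal F=[0,x_f]$ and $\mathcal G=[x_g,D]$.

*Necessity.* We first show that a feasible schedule visits both sets at arbitrarily late times. Choose $0<\varepsilon<R-C_0$. Wherever $g\ge R-\varepsilon$, we have $f\le C_0$. Outside $\mathcal G$, it follows that

$$
\theta f+(1-\theta)g\le\max\{R-\theta(R-C_0),\ \theta f(0)+R-\varepsilon\},
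$$

which is less than $R$ for small $\theta>0$. But $\theta U+(1-\theta)W\ge W\ge R(t-\tau)$. The relay therefore cannot avoid $\mathcal G$ from some time on. The argument for $\mathcal F$ is symmetric.

Define $q(t)=Rt-U(t)\ge0$ and $e(t)=W(t)-R(t-\tau)\ge0$. Then

$$
Q=R\tau-q-e,\qquad \dot q\ge R-f(x),\qquad \dot e\le g(x)-R .
$$

Take any time $t$ after the first visit to $\mathcal F$, and let $y=x(t)$. If $y>x_f$, the relay has crossed $[x_f,y]$ since its last visit to $\mathcal F$, with $f\le R$ throughout. If $y<x_g$, it will cross $[y,x_g]$ by its next visit to $\mathcal G$, with $g\le R$ throughout. Since $q$ and $e$ stay nonnegative and the speed is at most $V$, in all cases

$$
q(t)\ge\frac1V\int_0^y[R-f]^+dx,\qquad e(t)\ge\frac1V\int_y^D[R-g]^+dx .
$$

The sum of these bounds is at least $\Delta(R)$. From the first visit to $\mathcal F$ onwards, we thus have

$$
Q\le B'\triangleq\min\{B,\ R\tau-\Delta(R)\}.
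$$

Suppose that $B_{\min}(R)>B'$. By Lemma 2, $B_{\min}(\lambda)>B'$ for some $\lambda\in(C_0,R)$. Lemma 4 then gives $W(T)\le\lambda T+O(1)$, contradicting (3). Hence, $B_{\min}(R)\le B'$, which is (7).

*Sufficiency.* Let $\beta=B_{\min}(R)<\infty$. Take an $R$-design of cost $\beta$ and its shuttle with buffer size $\beta$. By Lemmas 3 and 4, its throughput is exactly $R$.

Here $\theta^*$ equals $0$ where $f\ge g$, and $1$ elsewhere. Thus $x_-=x_+=x_0$, where $x_0=\sup\{x:f(x)\ge g(x)\}$, and the shuttle uses $u=f$ and $w=g$. Both rates average to $R$, so the shuttle visits $\mathcal F$ and $\mathcal G$. Also, $x_f\le x_0\le x_g$.

The functions $Rt-U(t)$ and $Rt-W(t)$ are periodic. The first is non-increasing while the relay is in $\mathcal F$ and increasing otherwise. It is therefore smallest at the time $t_f$ when the relay leaves $\mathcal F$. Likewise, the second is largest at the next time $t_g$ when the relay enters $\mathcal G$. Between these times, the relay flies at speed $V$ and passes $x_0$ at a time $t_0$ with $Q(t_0)=\beta$. Therefore,

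$$
\begin{aligned}
\max_t(Rt-W)-\min_t(Rt-U)&=Q(t_0)+\int_{t_f}^{t_0}(R-f)\,dt+\int_{t_0}^{t_g}(R-g)\,dt\\
&=\beta+\Delta(R)=R\,\tau_{\min}(R).
\end{aligned}
$$

Add a common constant to $U$ and $W$ so that $\min_t(Rt-U)=0$. Then (2) and (3) hold with $B=\beta$ and $\tau=\tau_{\min}(R)$. Finally, replace $U$ and $W$ by their positive parts. This only lowers the rates, preserves (2) and (3), and gives $U(0)=W(0)=0$. ∎

## Appendix F: Proof of Theorem 3

Fix $T$. Let $\mathsf M$ denote the message bits, and let $Y_{r,i}$ and $Y_{d,i}$ be the symbols received by the relay and by D. Define

$$
W_i=\tfrac1nI(\mathsf M;Y_d^i),\qquad U_i=\tfrac1nI(\mathsf M;Y_d^i,Z_i).
$$

Then $W_i$ is non-decreasing, and $0\le U_i-W_i\le B$ because $Z_i$ has at most $2^{nB}$ values.

The pair $(Y_{d,i},Z_i)$ is a function of $Z_{i-1}$, $Y_{r,i}$, and the new noise at D. This noise is independent of the message, the past and $Y_{r,i}$. Let $p_{s,i}$ and $p_{r,i}$ be the expected symbol powers, and let $x_i=x(i/n)$. Data processing and the Gaussian maximum-entropy bound give

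$$
\begin{aligned}
n(U_i-U_{i-1})&\le I(\mathsf M;Y_{r,i}\mid Y_d^{i-1},Z_{i-1})\le\psi(p_{s,i}\gamma_{\rm sr}(x_i)),\\
n(W_i-W_{i-1})&=I(\mathsf M;Y_{d,i}\mid Y_d^{i-1})\le\psi(p_{r,i}\gamma_{\rm rd}(x_i)).
\end{aligned}
$$

Replace $U_i$ by $\min_{i\le j\le nT}U_j$. This makes $U_i$ non-decreasing and preserves the buffer and rate bounds. Linear interpolation now gives a schedule satisfying (2), except that the gains are evaluated at points within $V/n$ of $x(t)$.

For (P1), this displacement changes $\Phi$ by $o(1)$ uniformly as $n\to\infty$. Step 3 of Appendix C therefore gives

$$
W(T)\le\big(\Lambda(B;\boldsymbol\mu)+\boldsymbol\mu\cdot\bar{\mathbf P}\big)T+B+o(1).
$$

Fano's inequality gives $W(T)\ge RT-o(1)$. Letting $n\to\infty$ and then $T\to\infty$, and applying Theorem 1, yields $R\le C(B)$.

For (P2), the symbols up to use $i$ depend on the message only through the bits that have arrived. Thus $U_i\le Ri/n$. Fano's inequality gives $W_i\ge R(i/n-\tau)-o(1)$, uniformly for $i\le nT$. With constant power, the functions $x$, $U$ and $W$ are uniformly Lipschitz. Apply the Arzelà–Ascoli theorem, first as $n\to\infty$ and then as $T\to\infty$. A subsequence converges to a schedule that satisfies $u\le f(x)$, $w\le g(x)$, (2) and (3) at all times. Theorem 2 gives (7). ∎
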